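\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[dvipsnames]{xcolor}
\usepackage[colorlinks=true, allcolors=MidnightBlue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}

\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Ql}{\overline{\mathbb{Q}}_{\ell}}
\newcommand{\Ad}{\mathrm{Ad}}

\begin{document}

\title{Fibres, flags, and nilpotent orbits over local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Z.~Chen's theorem that generic higher Deligne--Lusztig representations over truncated power series are not nilpotent. It uses only the fibres of the last reduction map, and it shows more: for an arbitrary parameter, a constituent of any cohomology group is nilpotent exactly when the parameter is trivial on the last reduction kernel of the torus. We also shorten the proof of Chen's theorem on admissible flags for $\mathrm{GL}_n$ and $\mathrm{SL}_n$, with one flag affording the nilpotent representations at every level $r\geq2$.
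\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\mathcal{O}_r:=\mathbb{F}_q[[\pi]]/\pi^r$, and let $\mathbb{G}$ be a connected reductive group over $\mathcal{O}_r$. Extending the construction of \cite{DL76}, Lusztig \cite{Lus04} attached a virtual representation $R_{T,U}^{\theta}$ of $\mathbb{G}(\mathcal{O}_r)$ to a character $\theta$ of a maximal torus. When $r\geq 2$, Clifford theory attaches to each irreducible representation an adjoint orbit in a finite Lie algebra. Stasinski \cite{Sta11} found that, already for $\mathrm{SL}_2(\mathcal{O}_2)$, some representations with nilpotent orbit lie outside Lusztig's construction. We recall the relevant notions in Section~\ref{sec: prelim}.

\vspace{2mm} Chen \cite{Che19} gave two main theorems on this phenomenon. The first \cite[Theorem~3.3]{Che19} says that $\pm R_{T,U}^{\theta}$ is not nilpotent if $\theta$ is generic and non-trivial on the first reduction kernel of the centre. His argument combines an inner product formula, a group action on an auxiliary variety, and a generalisation of Hill's description \cite{Hil93} of the nilpotent representations. Later Chen and Stasinski \cite[Theorem~3.7]{CS23} proved that the orbit of a generic $\pm R_{T,U}^{\theta}$ is regular semisimple; this rests on two further inner product computations, one of which takes a section of their paper. For elliptic tori and suitable $p$, Nie \cite{Nie24} has obtained the full decomposition of $R_{T,U}^{\theta}$, again through inner products.

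\vspace{2mm} In Section~\ref{sec: fibres} we prove the first theorem without any inner product, auxiliary variety, or induced representation. Each fibre of the Deligne--Lusztig variety over level $r-1$ is a commutative group, on which the last reduction kernels of the group and of the torus both act by translations. The orbit can be read off from the characters of its component group (Proposition~\ref{prop: orbit}). The resulting criterion, Theorem~\ref{thm: nilpotency}, holds in each cohomological degree and needs no hypothesis on $\theta$ or on the centre. It also shows that the statement in \cite{Che19} needs one exception, namely tori with $r\geq 3$ (Remark~\ref{remark: tori}). Working fibre by fibre over a lower level is a familiar device; see \cite[Section~5]{Cha24} and \cite[Section~5]{IN25}. Our Lemma~\ref{lemm: characters} is an elementary form of the vanishing of Artin--Schreier cohomology along a linear space, which is used for instance in \cite{Boy12} and \cite{Lus15}.

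\vspace{2mm} The second theorem \cite[Theorem~5.2]{Che19} concerns $\mathrm{GL}_n$ and $\mathrm{SL}_n$: a variant of Lusztig's construction, defined by flags over the residue field, gives all the $R_{T,U}^{\theta}$ and affords all the nilpotent representations. We prove it in Section~\ref{sec: flags}. For its first half we use Chen's flag. For the second half we keep his idea of seeking a unipotent radical inside the last reduction kernel, but a single ordering of the monomial basis replaces his separate constructions for $r=2$ and $r\geq3$, and Hill's description is again not needed.

\section{Preliminaries}\label{sec: prelim}

Our setting is that of \cite{Lus04} and \cite{Che19}. Put $k:=\overline{\mathbb{F}}_q$ and $\Lambda:=k[[\pi]]/\pi^r$, and fix a prime $\ell$ different from $p:=\mathrm{char}\,k$. We regard $G=G_r:=\mathbb{G}(\Lambda)$ as an algebraic group over $k$, with Frobenius $F$ and Lang map $L(g):=g^{-1}F(g)$; thus $G^F=\mathbb{G}(\mathcal{O}_r)$. For a closed subgroup $H\subseteq G$, write $H_i$ for its image modulo $\pi^i$ and $H^i$ for the kernel of $H\rightarrow H_i$.

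\vspace{2mm} Let $\mathbf{B}=\mathbf{U}\rtimes\mathbf{T}$ be a Borel subgroup of $\mathbb{G}_{\Lambda}$, with $\mathbf{T}$ an $F$-stable maximal torus, and let $B,U,T\subseteq G$ be the groups of $\Lambda$-points. The group $G^F\times T^F$ acts on
$$X:=L^{-1}(FU)$$
by $(g,t)\colon x\mapsto gxt$. We abbreviate $H_c^i(-,\Ql)$ to $H^i_c(-)$, and let an automorphism $h$ act on it by $(h^{-1})^*$. (The other convention replaces $\theta$ below by $\theta^{-1}$, which affects neither theorem.)

\begin{defi}
For a character $\theta\colon T^F\rightarrow\Ql^{\times}$, let $H_c^i(X)_{\theta}$ be the subspace on which $T^F$ acts by $\theta$. The \emph{higher Deligne--Lusztig representation} attached to $\theta$ is $R_{T,U}^{\theta}:=\sum_i(-1)^iH_c^i(X)_{\theta}$.
\end{defi}

We need two standard properties of the cohomology of varieties over $k$.
\begin{itemize}
\item[(H1)] A connected algebraic group acting on a variety $Y$ acts trivially on $H_c^i(Y)$; see \cite[6.4, 6.5]{DL76}.
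\item[(H2)] Let a finite abelian group $\Gamma$ act on $Y$, and let $f\colon Y\rightarrow S$ be a $\Gamma$-invariant morphism. A character of $\Gamma$ occurring in some $H_c^i(Y)$ occurs in $H_c^j(f^{-1}(s))$ for some $j$ and some $s\in S(k)$.
\end{itemize}
For (H2), recall from \cite[XVII, \S5]{SGA4} that $R^jf_!\Ql$ is constructible, with stalks $H_c^j(f^{-1}(s))$. If the character occurs in none of these, then the corresponding summand of each $R^jf_!\Ql$ is zero, and the Leray spectral sequence shows that it does not occur in $H_c^i(Y)$.

\vspace{2mm} For the rest of this section let $r\geq2$. Let $\mathfrak{g},\mathfrak{b},\mathfrak{t},\mathfrak{u}$ be the Lie algebras of $G_1,B_1,T_1,U_1$. We identify their additive groups with $G^{r-1},B^{r-1},T^{r-1},U^{r-1}$. Conjugation by $x\in G$ then becomes the adjoint action $\Ad(x)$ of the image of $x$ in $G_1$, and $L(a)=F(a)-a$ for $a\in\mathfrak{g}$.

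\vspace{2mm} The character $\theta$ is \emph{in general position} if its stabiliser in $N(T)^F$ is $T^F$. It is \emph{regular} if, for each root $\alpha$, it is non-trivial on the subgroup
$$\left\{\, t+F(t)+\cdots+F^{m-1}(t) \mid t\in((T^{\alpha})^{r-1})^{F^m} \right\}\subseteq\mathfrak{t}^F,$$
where $T^{\alpha}$ is the image of the coroot and $F^mT^{\alpha}=T^{\alpha}$. Under these two conditions $\pm R_{T,U}^{\theta}$ is irreducible \cite[2.4]{Lus04}; this is needed only to give a meaning to its orbit.

\vspace{2mm} Whenever orbits are mentioned, we assume that $\mathfrak{g}$ carries a non-degenerate $G_1$-invariant bilinear form $\mu$ defined over $\mathbb{F}_q$, and we fix one. This is half of condition (*) of \cite{Che19}; the other half, on the nilpotent and unipotent varieties, is not used. Fix also a non-trivial character $\phi$ of $\mathbb{F}_q$. The characters of $\mathfrak{g}^F$ are then the $\phi_y:=\phi(\mu(-,y))$ with $y\in\mathfrak{g}^F$.

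\begin{defi}
For an irreducible representation $\sigma$ of $G^F$, the elements $y$ such that $\phi_y$ occurs in $\sigma|_{\mathfrak{g}^F}$ form one $G_1^F$-orbit $\Omega'(\sigma)$, by Clifford's theorem. We call $\sigma$ \emph{nilpotent} if this orbit consists of nilpotent elements.
\end{defi}

By invariance, two weight spaces of $T_1$ in $\mathfrak{g}$ are orthogonal unless their weights sum to zero. Hence $\mu$ is non-degenerate on $\mathfrak{t}$, and, counting dimensions for the second assertion,
\begin{equation}\label{eq: perp}
\mu(\mathfrak{b},\mathfrak{u})=0,\qquad \{z\in\mathfrak{g}\mid\mu(\mathfrak{u},z)=0\}=\mathfrak{b}.
\end{equation}
The same holds for $F\mathfrak{b}=\mathfrak{t}\oplus F\mathfrak{u}$. We denote by $\tau_{\theta}$ the unique element of $\mathfrak{t}^F$ such that $\theta(t)=\phi(\mu(t,\tau_{\theta}))$ for all $t\in\mathfrak{t}^F$.

\section{Fibres and (non-)nilpotency}\label{sec: fibres}

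In this section $r\geq2$. We begin with a lemma on vector spaces.

\begin{lemm}\label{lemm: characters}
Let $W\subseteq\mathfrak{g}$ be a linear subspace, and put $A:=\{a\in\mathfrak{g}\mid L(a)\in W\}$. Let $\chi$ be a character of the group $A$ which is trivial on $A^{\circ}$ and equals $\phi_y$ on $\mathfrak{g}^F$. Then $\mu(W,y)=0$, and for all $a\in A$ we have $\mu(a,y)\in\mathbb{F}_q$ and $\chi(a)=\phi(\mu(a,y))$.
\end{lemm}
\begin{proof}
Put $\lambda:=\mu(-,y)$, so that $\lambda(F(a))=\lambda(a)^q$. The homomorphism $L\colon A\rightarrow W$ is onto and $W$ is connected, so $L(A^{\circ})=W$ and $A=\mathfrak{g}^F+A^{\circ}$.

\vspace{2mm} Given $w\in W$, choose $m\geq1$ with $F^m(w)=w$ and $F^mA^{\circ}=A^{\circ}$. For $c\in\mathbb{F}_{q^m}$, write $cw=L(a)$ with $a\in A^{\circ}$. Then
$$F^m(a)-a=cw+F(cw)+\cdots+F^{m-1}(cw).$$
The left side lies in $A^{\circ}$ and the right side in $\mathfrak{g}^F$, so applying $\chi$ gives
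$$1=\phi\left(\mathrm{Tr}_{\mathbb{F}_{q^m}/\mathbb{F}_q}(c\lambda(w))\right).$$
Since $c$ is arbitrary and the trace is onto, $\lambda(w)=0$.

\vspace{2mm} For $a\in A$ we now have $\lambda(a)^q-\lambda(a)=\lambda(L(a))=0$. So $\lambda$ maps $A$ into the finite set $\mathbb{F}_q$, and therefore vanishes on $A^{\circ}$. The characters $\chi$ and $\phi\circ\lambda$ thus agree on both $\mathfrak{g}^F$ and $A^{\circ}$, hence on $A$.
\end{proof}

These groups $A$ are the fibres of $X$ over level $r-1$, and this locates the orbits.

\begin{prop}\label{prop: orbit}
Let $\theta$ be any character of $T^F$, and let $\sigma$ be an irreducible constituent of some $H_c^i(X)_{\theta}$. Then every $y\in\Omega'(\sigma)$ is $G_1$-conjugate to an element of $\tau_{\theta}+F\mathfrak{u}$.
\end{prop}
\begin{proof}
The character $\psi\colon(s,t)\mapsto\phi_y(s)\theta(t)$ of $\Gamma:=\mathfrak{g}^F\times\mathfrak{t}^F$ occurs in $H_c^i(X)$. The reduction map $X\rightarrow G_{r-1}$ is $\Gamma$-invariant, so by (H2) there is an $x\in X$ such that $\psi$ occurs in the cohomology of the fibre through $x$.

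\vspace{2mm} This fibre consists of the products $ax$, with $a\in G^{r-1}=\mathfrak{g}$, that lie in $X$. We have
$$L(ax)=\left(x^{-1}L(a)x\right)\cdot L(x),\qquad L(x)\in FU,\qquad FU\cap G^{r-1}=F\mathfrak{u}.$$
So $a\mapsto ax$ identifies the fibre with the group $A$ of Lemma~\ref{lemm: characters} for $W:=\Ad(x)F\mathfrak{u}$. Under this identification, $(s,t)\in\Gamma$ acts as translation by the element $s+\Ad(x)t$ of $A$.

\vspace{2mm} By (H1), the translation action of $A$ on its own cohomology factors through the finite abelian group $A/A^{\circ}$. Hence there is a character $\chi$ of $A/A^{\circ}$ with
$$\chi(s+\Ad(x)t)=\phi_y(s)\theta(t)\qquad\text{for all }(s,t)\in\Gamma.$$
Apply Lemma~\ref{lemm: characters}, and put $z:=\Ad(x^{-1})y$. The first conclusion of the lemma reads $\mu(F\mathfrak{u},z)=0$, so by \eqref{eq: perp} we can write $z=\tau+\nu$ with $\tau\in\mathfrak{t}$ and $\nu\in F\mathfrak{u}$. For $t\in\mathfrak{t}^F$ we have $\mu(\Ad(x)t,y)=\mu(t,z)=\mu(t,\tau)$, so the second conclusion reads
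$$\mu(t,\tau)\in\mathbb{F}_q\qquad\text{and}\qquad\theta(t)=\phi(\mu(t,\tau)).$$
As $\mu$ is non-degenerate on $\mathfrak{t}$, the former gives $\tau\in\mathfrak{t}^F$, and the latter then gives $\tau=\tau_{\theta}$.
\end{proof}

Let $\mathcal{Z}:=(Z(G)^1)^{\circ}$. We arrive at the first theorem.

\begin{thm}\label{thm: nilpotency}
Let $\theta$ be a character of $T^F$.
\begin{itemize}
\item[(i)] An irreducible constituent of $H_c^i(X)_{\theta}$ is nilpotent if and only if $\theta$ is trivial on $(T^{r-1})^F$.
\item[(ii)] Let $\theta$ be regular and in general position. Suppose either that $\mathbb{G}$ is not a torus, or that $r=2$ and $\theta$ is non-trivial on $\mathcal{Z}^F$. Then $\pm R_{T,U}^{\theta}$ is not nilpotent.
\end{itemize}
\end{thm}
\begin{proof}
An element of $F\mathfrak{b}=\mathfrak{t}\oplus F\mathfrak{u}$ is nilpotent exactly when its component in $\mathfrak{t}$ is zero. So (i) follows from Proposition~\ref{prop: orbit}. If $\mathbb{G}$ is not a torus, then it has a root, and a regular $\theta$ is non-trivial on $(T^{r-1})^F$ by definition. If $r=2$, then $\mathcal{Z}\subseteq T^{r-1}$. In both cases (ii) follows from (i).
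\end{proof}

\begin{remark}\label{remark: tori}
Part (ii) contains every case of \cite[Theorem~3.3]{Che19} except that of a torus with $r\geq3$, and there the statement is false. Take $\mathbb{G}=\mathrm{GL}_1$, $r\geq 3$, and $\theta(a_0+a_1\pi+\cdots):=\phi(a_1/a_0)$. This character is vacuously regular and in general position, and it is non-trivial on $\mathcal{Z}^F$; but $R_{T,U}^{\theta}=\theta$ has orbit $\{0\}$. For tori the correct condition is the one in (i).

The example also contradicts \cite[Lemma~3.1]{Che19}. The group action in the proof of that lemma requires $tF(t)^{-1}\in G^{r-1}$ for all $t\in\mathcal{Z}$, which fails when $r\geq3$ and $\mathcal{Z}\neq1$. So at these levels Theorem~\ref{thm: nilpotency} also repairs the argument of \cite{Che19}.
\end{remark}

\section{Orderings and admissible flags}\label{sec: flags}

In this section $\mathbb{G}$ is $\mathrm{GL}_n$ or $\mathrm{SL}_n$, and $r\geq1$. We take $n\geq2$, as is implicit in \cite{Che19} (for $n=r=1$ no flag is admissible). The following definition is from \cite[Section~5]{Che19}.

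\begin{defi}
Let $\mathcal{F}$ be a complete flag in the $k$-vector space $\Lambda^n$, let $B_{\mathcal{F}}$ be its stabiliser in $G$, and let $U_{\mathcal{F}}$ be the unipotent radical of $B_{\mathcal{F}}$. A triple $(\mathcal{F},C,\theta)$ is \emph{admissible} if $B_{\mathcal{F}}$ is not reductive, $C$ is an $F$-stable Cartan subgroup (centraliser of a maximal torus) of $N_G(U_{\mathcal{F}})^{\circ}$, and $\theta$ is an irreducible character of $C^F$. It defines the virtual representation
$$R_{\mathcal{F},C}^{\theta}:=\sum_i(-1)^iH_c^i(L^{-1}(FU_{\mathcal{F}}))\otimes_{\Ql[C^F]}\theta$$
of $G^F$, where $G^F$ and $C^F$ act by left and right translation.
\end{defi}

Choose a $\Lambda$-basis $e_1,\dots,e_n$ of $\Lambda^n$ in which $\mathbf{T}$ is diagonal and $\mathbf{B}$ is upper triangular. Such a basis exists: $\mathbf{T}$ splits over $\Lambda$, its weight spaces in $\Lambda^n$ are free of rank one, and the Borel subgroups containing it correspond to the orderings of these spaces (see \cite[XXII]{SGA3}). Let $D\subseteq T$ be the torus of diagonal matrices with entries in $k$.

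\vspace{2mm} A total order $\preceq$ on the $k$-basis $\{\pi^ae_i\mid 0\leq a<r,\ 1\leq i\leq n\}$ defines a flag $\mathcal{F}$, spanned by the initial segments. For $g\in G$, write its $(i,j)$ entry as $\sum_c g_{ij}^{(c)}\pi^c$. Then $g_{ij}^{(c)}$ is the coefficient of $\pi^{a+c}e_i$ in $g(\pi^ae_j)$. So $g\in B_{\mathcal{F}}$ if and only if each triple $(i,j,c)$ with $g_{ij}^{(c)}\neq0$ satisfies
\begin{equation}\label{eq: order}
\pi^{a+c}e_i\preceq\pi^ae_j\qquad\text{for all }0\leq a<r-c.
\end{equation}

\begin{lemm}\label{lemm: admissible}
Suppose $B_{\mathcal{F}}=D\ltimes V$, where $V\neq1$ is a connected unipotent group normalised by $T$. Then $U_{\mathcal{F}}=V$, and $(\mathcal{F},T,\theta)$ is admissible for every character $\theta$ of $T^F$.
\end{lemm}
\begin{proof}
As $B_{\mathcal{F}}/V$ is a torus, $U_{\mathcal{F}}=V\neq1$. The torus $D$ is maximal in $G$, because it maps onto $T_1$ and $G^1$ is unipotent. Its centraliser is $T$, because its weights on the $e_i$ are distinct. Since $T$ is connected, it lies in $N_G(V)^{\circ}$, and so it is a Cartan subgroup of that group.
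\end{proof}

\begin{thm}\label{thm: flags}
Let $\mathbb{G}=\mathrm{GL}_n$ or $\mathrm{SL}_n$.
\begin{itemize}
\item[(i)] Every $R_{T,U}^{\theta}$ equals $R_{\mathcal{F},C}^{\theta}$ for an admissible triple $(\mathcal{F},C,\theta)$.
\item[(ii)] Let $r\geq2$, and let $p\nmid n$ if $\mathbb{G}=\mathrm{SL}_n$. Every nilpotent representation of $G^F$ is a constituent of $R_{\mathcal{F},C}^{\theta}$ for some admissible triple $(\mathcal{F},C,\theta)$.
\end{itemize}
\end{thm}
\begin{proof}
(i): Order the vectors $\pi^ae_i$ lexicographically by $(i,a)$. Then \eqref{eq: order} says that $i<j$, or that $i=j$ and $c=0$. So $B_{\mathcal{F}}=D\ltimes U$. By Lemma~\ref{lemm: admissible}, the triple $(\mathcal{F},T,\theta)$ is admissible and $U_{\mathcal{F}}=U$, whence $R_{\mathcal{F},T}^{\theta}=R_{T,U}^{\theta}$.

\vspace{2mm} (ii): Take the standard basis, with the standard $\mathbf{T}$ and $\mathbf{B}$. Begin the order with
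$$\pi^{r-1}e_1\prec e_n\prec e_{n-1}\prec\cdots\prec e_1,$$
and continue with the remaining $\pi^ae_i$, lexicographically by $(a,i)$. For $c=0$, condition \eqref{eq: order} gives $i\geq j$ at $a=0$ and $i\leq j$ at $a=r-1$, so it holds exactly when $i=j$. For $c>0$, it holds at $a=0$ exactly when $(i,c)=(1,r-1)$, and then there is no other $a$ to test. Hence $B_{\mathcal{F}}=D\ltimes V$, where
$$V:=\{v\in\mathfrak{g}\mid v\text{ vanishes outside the first row}\}\subseteq\mathfrak{b}=B^{r-1}.$$
This is a non-zero $F$-stable vector group normalised by $T$, so Lemma~\ref{lemm: admissible} applies.

\vspace{2mm} By Lang's theorem for $V$, the variety $L^{-1}(V)=G^FV$ is a disjoint union of affine spaces indexed by $G^F/V^F$. Its cohomology is therefore $\Ql[G^F/V^F]$, placed in degree $2\dim V$. So the $R_{\mathcal{F},T}^{\theta}$ are true representations, and
$$\bigoplus_{\theta}R_{\mathcal{F},T}^{\theta}\cong\mathrm{Ind}_{V^F}^{G^F}1.$$
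Now let $\sigma$ be nilpotent. A nilpotent matrix over $\mathbb{F}_q$ is strictly upper triangular in some basis of $\mathbb{F}_q^n$, and we may rescale that basis to have determinant $1$. Thus $\Omega'(\sigma)$ contains some $y\in\mathfrak{u}$. By \eqref{eq: perp}, $\phi_y$ is trivial on $V^F$. So $\sigma$ has a non-zero $V^F$-fixed vector, and by Frobenius reciprocity it occurs in some $R_{\mathcal{F},T}^{\theta}$.
\end{proof}

\begin{thebibliography}{SGA4}

\bibitem[Boy12]{Boy12} M.~Boyarchenko, \emph{Deligne--Lusztig constructions for unipotent and $p$-adic groups}, arXiv:1207.5876.

\bibitem[Cha24]{Cha24} C.~Chan, \emph{The scalar product formula for parahoric Deligne--Lusztig induction}, arXiv:2405.00671.

\bibitem[Che19]{Che19} Z.~Chen, \emph{Flags and orbits of connected reductive groups over local rings}, arXiv:1904.00769.

\bibitem[CS23]{CS23} Z.~Chen and A.~Stasinski, \emph{The algebraisation of higher level Deligne--Lusztig representations II: odd levels}, arXiv:2311.05354.

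\bibitem[DL76]{DL76} P.~Deligne and G.~Lusztig, \emph{Representations of reductive groups over finite fields}, Ann.\ of Math.\ (2) \textbf{103} (1976), 103--161.

\bibitem[Hil93]{Hil93} G.~Hill, \emph{A Jordan decomposition of representations for $\mathrm{GL}_n(\mathcal{O})$}, Comm.\ Algebra \textbf{21} (1993), 3529--3543.

\bibitem[IN25]{IN25} A.~B.~Ivanov and S.~Nie, \emph{Convex elements and cohomology of deep level Deligne--Lusztig varieties}, arXiv:2503.13412.

\bibitem[Lus04]{Lus04} G.~Lusztig, \emph{Representations of reductive groups over finite rings}, Represent.\ Theory \textbf{8} (2004), 1--14.

\bibitem[Lus15]{Lus15} G.~Lusztig, \emph{Generic character sheaves on groups over $\mathbf{k}[\epsilon]/(\epsilon^r)$}, arXiv:1508.05015.

\bibitem[Nie24]{Nie24} S.~Nie, \emph{Decomposition of higher Deligne--Lusztig representations}, arXiv:2406.06430.

\bibitem[SGA3]{SGA3} M.~Demazure and A.~Grothendieck, \emph{Sch\'emas en groupes III}, Lecture Notes in Math.\ 153, Springer, 1970.

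\bibitem[SGA4]{SGA4} M.~Artin, A.~Grothendieck, and J.-L.~Verdier, \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas, Tome 3}, Lecture Notes in Math.\ 305, Springer, 1973.

\bibitem[Sta11]{Sta11} A.~Stasinski, \emph{Extended Deligne--Lusztig varieties for general and special linear groups}, Adv.\ Math.\ \textbf{226} (2011), 2825--2853.

\end{thebibliography}

\end{document}
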